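\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\proof}{\medskip\par\noindent {\it Proof.\/}\quad}
\newcommand{\qed}{{\it Q.E.D.\/} \bigskip\par}
\newcommand{\remark}{\medskip\par\noindent {\it Remark.\/}\quad}
\newcommand{\step}[1]{\medskip\par\noindent {\it #1}\quad}
\newcommand{\rd}{\partial}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\PVI}{\mathrm{P_{VI}}}
\begin{document}

\title{The Painlev\'e-Calogero Correspondence\\ and Its Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Takasaki's multi-component Painlev\'e equations consist of copies of a
Painlev\'e equation coupled by a Calogero potential. We prove that the
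Painlev\'e property forces this coupling. The result holds for all six
equations and any number of components, among all rational many-body
couplings that stay bounded when one particle goes to infinity. In the
elliptic case we classify all potentials. A non-autonomous system with
an elliptic potential in $\ell$ variables has finitely branched
solutions if and only if it is the Calogero system of a crystallographic
reflection group. Each of these systems is isomonodromic, and its
solutions are single-valued modulo the group on the whole upper half
plane. They include multi-component sixth Painlev\'e equations outside
Takasaki's family.
\end{abstract}

\section{Introduction}

After a change of variables, each of the six Painlev\'e equations
becomes Newton's equation $d^2q/dT^2=-\rd V_J/\rd q$ for one of the
following potentials:
\begin{align*}
 V_{\rm VI}&=-\sum_{n=0}^3\alpha_n\wp(q+\omega_n),\\
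 V_{\rm V}&=-\frac{\alpha}{\sinh^2(q/2)}-\frac{\beta}{\cosh^2(q/2)}
   +\frac{\gamma t}{2}\cosh q+\frac{\delta t^2}{8}\cosh 2q,\\
 V_{\rm IV}&=-\frac12\Bigl(\frac q2\Bigr)^6-2t\Bigl(\frac q2\Bigr)^4
   -2(t^2-\alpha)\Bigl(\frac q2\Bigr)^2+\beta\Bigl(\frac q2\Bigr)^{-2},\\
 V_{\rm III}&=-\frac\alpha4e^q+\frac{\beta t}4e^{-q}
   -\frac\gamma8e^{2q}+\frac{\delta t^2}8e^{-2q},\\
 V_{\rm II}&=-\frac12\Bigl(q^2+\frac t2\Bigr)^2-\alpha q,
 \qquad V_{\rm I}=-2q^3-tq.
\end{align*}
Here $\wp$ has periods $1$ and $\tau$, and
$(\omega_0,\ldots,\omega_3)=(0,\frac12,-\frac{1+\tau}2,\frac\tau2)$.
The time $T$ is specified in Section 2. We make the usual
non-degeneracy assumptions $\delta\ne0$ for $J={\rm V}$ and
$\gamma\delta\ne0$ for $J={\rm III}$.

For $\PVI$ this form is due to Fuchs, Painlev\'e and Manin
\cite{Manin}. Levin and Olshanetsky \cite{LO} recognized in it the rank
one case of Inozemtsev's system \cite{In}. Takasaki \cite{Ta} treated
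the other five equations and all ranks. He showed that the
non-autonomous Inozemtsev system of rank $\ell$ and its degenerations
are canonically equivalent to $\ell$ copies of a Painlev\'e Hamiltonian
with a particular two-body coupling.

Bertola, Cafasso and Rubtsov \cite{BCR}, building on Kawakami's matrix
Painlev\'e systems \cite{Ka}, found an isomonodromic description of
these multi-component equations. As they point out, it gives the
Painlev\'e property: the symmetric polynomials of the components are
meromorphic. Isomonodromic Lax pairs on a torus are also known for
elliptic Calogero-Moser systems based on root systems \cite{Ta-ecm}.

These works start from a given list of potentials. The canonical
transformation itself does not distinguish that list, since it applies
to any coupling of the positions. We therefore ask which couplings
actually produce equations of Painlev\'e type.

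We give a complete answer for $\PVI$, and in fact for arbitrary elliptic
potentials in $\ell$ variables (Theorem \ref{th:ell}). The solutions are
finitely branched exactly when the potential is a sum of $\wp$-functions
whose poles and coupling constants are invariant under the reflections
in these poles. The solutions are then single-valued modulo the
reflection group. This extends the correspondence, together with the
Painlev\'e property, beyond Inozemtsev's family, and shows that no
further elliptic extension of the form $p^2/2+U$ exists. For all six
equations we prove the converse of \cite{Ta,BCR}
(Theorem \ref{th:six}): if the symmetric polynomials of the components
are meromorphic, the system is a direct sum of Takasaki's systems. The
coupling need not be symmetric, two-body or small. It is only required
to be rational and, in the degenerate cases, bounded when one particle
goes to infinity.

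The earlier converse results that we know have different hypotheses.
Zabrodin and Zotov \cite{ZZ} recover the rank one list from an assumed
form of the linear problem. Autonomous Calogero potentials have been
characterized by the existence of prescribed integrals
\cite{Br,OOS,Os}. Reflection symmetry at a pole, exact or up to finite
order, is known for Schr\"odinger operators with commuting operators or
Baker-Akhiezer functions \cite{Tan,CFV}. Theorem \ref{th:refl} below is
a classical, non-autonomous counterpart of the last results, which
assumes only finite branching.

Section 2 recalls the correspondence and fixes the definitions.
Section 3 determines the poles of the potential. Section 4 treats the
elliptic models, and Section 5 the converse for all six equations.
Section 6 lists some remaining questions. A degenerate type of pole is
excluded in the Appendix.

\section{Correspondence with an arbitrary coupling}

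\subsection{Coupled Painlev\'e Hamiltonians}

Let $H_J(\lambda,\mu,t)$ be Okamoto's polynomial Hamiltonians. By
\cite[Section 4]{Ta}, the substitutions in the following table extend to
transformations $(\lambda,\mu)\to(q,p)$ such that
\[
 \chi\,(\mu\,d\lambda-H_Jdt)=p\,dq-(p^2/2+V_J)\,dT+\mbox{exact form}.
\]
\[
\begin{array}{c|c|c|c|c|c}
 J&\lambda&T&\chi&S_J&w_J(q,\tilde q)\\ \hline
 {\rm VI}&\frac{\wp(q)-e_1}{e_2-e_1}&\tau/2\pi i&1&\emptyset
   &\wp(q-\tilde q)+\wp(q+\tilde q)\\
 {\rm V}&\coth^2(q/2)&\log t&2&\{1\}
   &\sinh^{-2}\frac{q-\tilde q}2+\sinh^{-2}\frac{q+\tilde q}2\\
 {\rm IV}&(q/2)^2&t&4&\{\infty\}&(q-\tilde q)^{-2}+(q+\tilde q)^{-2}\\
 {\rm III}&e^q&\log t&2&\{0,\infty\}&\sinh^{-2}\frac{q-\tilde q}2\\
 {\rm II},{\rm I}&q&t&1&\{\infty\}&(q-\tilde q)^{-2}
\end{array}
\]
In the first row $e_n=\wp(\omega_n)$ and $t=(e_3-e_1)/(e_2-e_1)$. The
set $S_J\subset\bbP^1$ consists of the values omitted by
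$q\mapsto\lambda$, and $w_J$ is Takasaki's two-body potential.

Consider the Hamiltonian
\begin{equation}\label{eq:H}
 H=\sum_{j=1}^\ell H_J(\lambda_j,\mu_j,t)
   +W(\lambda_1,\ldots,\lambda_\ell,t).
\end{equation}
Each copy of $H_J$ may have its own parameters. The coupling $W$ is
rational in $\lambda$, with coefficients holomorphic in a small $t$-disc
free of fixed singularities. We call $W$ {\it admissible} if it has no
pole along the divisors $\lambda_j=s$, $s\in S_J$, of $(\bbP^1)^\ell$.
For $\PVI$ every $W$ is admissible. Applying the transformation to each
component gives
\begin{equation}\label{eq:N}
 \frac{d^2q}{dT^2}=-\nabla U(q,T),\qquad q\in\bbC^\ell,
\end{equation}
with
\begin{equation}\label{eq:U}
 U=\sum_{j=1}^\ell V_J(q_j)+\chi\frac{dt}{dT}W.
\end{equation}
Takasaki's systems are those with
$U=\sum_jV_J(q_j)+g\sum_{j<k}w_J(q_j,q_k)$, where $g$ is constant and
all the $V_J$ have the same parameters.

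\subsection{Finite branching}

Now let $U$ be any meromorphic function on $\bbC^\ell\times D$, where
$D$ is a disc. The {\it branches} of a germ of solution of (\ref{eq:N})
are its analytic continuations along those loops in $D$ on which it
stays holomorphic and avoids the poles of $U$. Let $\Pi$ be one of the
groups $0$, $2\pi i\bbZ^\ell$, or $L'+\tau L'$, where
$L'\subset\bbR^\ell$ is a lattice and $\tau=2\pi iT$ lies in the upper
half plane. We call (\ref{eq:N}) {\it finitely branched} if, for some
such $\Pi$ and some integer $N$, every germ has at most $N$ branches
modulo $\Pi$.

Finitely many distinct branches remain distinct under a small change of
the initial data. It is therefore enough to test this condition on the
general solution. It holds, in particular, if the symmetric polynomials
of $\lambda_1,\ldots,\lambda_\ell$ are meromorphic in the disc for the
general solution of (\ref{eq:H}). In that case $\Pi$ is the period group
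of $q\mapsto\lambda$. Finite branching is preserved when $D$ is shrunk,
and we shrink $D$ freely.

A dot between vectors denotes the complex bilinear product. A pole of
$U$ is {\it ordinary} if near it $U=af^{-k}$ with $a,f$ holomorphic,
$a\ne0$ and $\nabla f\ne0$. A component of the polar set of $U(\cdot,T)$
is {\it isotropic} if $\nabla f\cdot\nabla f$ vanishes identically on
it. In our applications $U$ is defined on a family of projective
varieties. Hence, after shrinking $D$, the polar components form
finitely many holomorphic families modulo periods, and their generic
points are ordinary.

\section{Poles of the potential}

\subsection{Scaling limits}

We use Painlev\'e's $\alpha$-method \cite[Chapter 14]{Ince} in the
following form.

\begin{lemma}\label{lem:alpha}
Let (\ref{eq:N}) be finitely branched. Suppose that for small
$\epsilon\ne0$ a change of variables, with $T-T_0$ equal to $s$ times a
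positive power of $\epsilon$, brings it to the form
$dZ/ds=F(Z,s,\epsilon)$. If $\Pi\ne0$, assume that $q$ remains
holomorphic in $(Z,s,\epsilon)$ at $\epsilon=0$. Let $Z_0$ be a solution
for $\epsilon=0$ along a loop, with $F$ holomorphic near its graph. If
for $\epsilon=0$ all solutions near $Z_0$ are single-valued along the
loop, then the same is true for small $\epsilon$.
\end{lemma}

\proof
The monodromy map $M_\epsilon(Z)$ is holomorphic in $(Z,\epsilon)$, and
$M_0={\rm id}$. Near $Z_0$ and $\epsilon=0$ it is injective and its
first $N!$ iterates are defined. They give branches that are too close
to differ by a nonzero element of $\Pi$. So every point has period at
most $N$, and $M_\epsilon^{N!}={\rm id}$. If
$M_\epsilon={\rm id}+\epsilon^mX+O(\epsilon^{m+1})$ with $m\ge1$, then
$M_\epsilon^{N!}={\rm id}+N!\,\epsilon^mX+O(\epsilon^{m+1})$, so $X=0$.
\qed

\begin{theorem}\label{th:refl}
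Let (\ref{eq:N}) be finitely branched. Near an ordinary pole with
$\nabla f\cdot\nabla f\ne0$, the polar set is a hyperplane
\[
 y:=\nu\cdot q-c(T)=0,
\]
where $\nu$ is constant and $\nu\cdot\nu=1$. Let $\sigma q=q-2y\nu$ be
the reflection in it. Then:
\begin{enumerate}
\item[\rm(i)] $U-gy^{-2}$ is holomorphic near the pole for some constant
$g\ne0$.
\item[\rm(ii)] $U(\sigma q,T)-U(q,T)=2y\,d^2c/dT^2$.
\item[\rm(iii)] An open set of solutions meet the hyperplane at a square
root branch point, around which $q$ is continued to $\sigma q$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{th:refl}}

Let $(q^0,T_0)$ be any pole near the given one. Primes denote $d/ds$,
and dots over letters denote $d/dT$.

\step{Step 1: The pole is double.}
Normalize $n=\nabla f(q^0,T_0)$ by $n\cdot n=1$, and put
$q=q^0+\epsilon^2Q$, $T=T_0+\epsilon^{k+2}s$. In the limit
$\epsilon=0$, the function $Y=n\cdot Q$ satisfies $Y''=kaY^{-k-1}$ with
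a constant $a\ne0$, and the other components of $Q$ move freely. Its
solutions have at most $N$ branches, since $N+1$ distinct branches would
persist for small $\epsilon$.

After a constant rescaling, take a solution with $Y'^2=1-Y^{-k}$. On the
compact Riemann surface $v^2=1-Y^{-k}$, the differential $ds=dY/v$ has
exactly two poles. They are double and lie over $Y=\infty$. Over $Y=0$
it vanishes to order $k/2$ if $k$ is even, and to order $k+1$ if $k$ is
odd.

Suppose that $ds$ has a period $\varpi\ne0$ along some cycle avoiding
its poles, and let $s_0$ be the base point. In a sector at one pole we
have $s=Y+O(\log Y)$. So for every large integer $j$ the value
$s_0+j\varpi$ is taken at a point with $Y\sim j\varpi$. Go $-j$ times
around the cycle and then to this point, avoiding the zeros and poles of
$ds$. This path projects to a loop in the $s$-plane, and we obtain
infinitely many branches. Hence all periods vanish, and $s$ is a
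meromorphic function of degree two. Its differential has only simple
zeros, so $k=2$.

\step{Step 2: The polar set is a hyperplane.}
We can now write $U=\psi^{-2}$ with $n=\nabla\psi\ne0$. Put
$T=T_0+\epsilon s$, so that $q''=-\epsilon^2\nabla U(q,T_0+\epsilon s)$.
Apply Lemma \ref{lem:alpha} to a line $q^0+vs$ with $n\cdot v\ne0$ and a
small circle around $s=0$. In the expansion
$q=q^0+vs+\epsilon^2q^{(2)}+\epsilon^3q^{(3)}+\cdots$ we have
\[
 (q^{(2)})''=-\nabla U(q^0+vs,T_0),\qquad
 (q^{(3)})''=-s\,\nabla\rd_TU(q^0+vs,T_0).
\]
Both coefficients are single-valued, so neither right hand side has a
term in $s^{-2}$.

Let $S$ be the Hessian of $\psi(\cdot,T_0)$ at $q^0$. The coefficient of
$s^{-2}$ in $\nabla U=-2\psi^{-3}\nabla\psi$ is
\[
 -\frac{2}{(n\cdot v)^3}
 \Bigl(Sv-\frac32\,\frac{v\cdot Sv}{n\cdot v}\,n\Bigr).
\]
Taking the product with $v$ gives $v\cdot Sv=0$. Thus $S=0$ at every
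point of $\psi=0$. For fixed $T$, the gradient of $\psi$ is therefore a
constant $n(T)$ along $\psi=0$. This set is a hyperplane
$l:=n(T)\cdot q+n_0(T)=0$, and $\psi=l+O(l^3)$. Hence $U-l^{-2}$ is
holomorphic.

The coefficient of $s^{-3}$ in $\nabla\rd_TU$ is now
\[
 \frac1{(n\cdot v)^3}
 \Bigl(-2\dot n+6\,\frac{\dot n\cdot v}{n\cdot v}\,n\Bigr).
\]
Taking the product with $v$ gives $\dot n=0$. This proves the first
assertion and (i).

\step{Step 3: The potential is even.}
Let $x$ be orthonormal coordinates on $\nu^\perp$. In the coordinates
$(y,x)$ the system has the potential
\[
 U+\ddot c\,y=gy^{-2}+P(y^2,x,T)+P^-(y,x,T),
\]
where $P$ and $P^-$ are holomorphic and $P^-$ is odd in $y$. Put
$u=y^2$, $E=\dot y^2/2+gy^{-2}$ and $\varphi=-\rd_yP^-$. Then
\begin{equation}\label{eq:reg}
 \ddot u=4E-4uP_u+2y\varphi,\quad
 \dot E=-\dot uP_u+\dot y\varphi,\quad
 \ddot x=-\nabla_x(P+P^-).
\end{equation}

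Suppose that $P^-\ne0$. Then $\varphi=b(x,T)y^{2m}+O(y^{2m+2})$ with
$m\ge0$, and we can choose $(x^0,T_0)$ with $b_0=b(x^0,T_0)\ne0$. Put
$y=\epsilon Y$ and $T=T_0+\epsilon^2s$, and take $Z=(Y,Y',x,\dot x)$.
The quantities $\hat u=Y^2$ and $\hat E=\epsilon^2E$ satisfy
\begin{align*}
 \hat u''&=4\hat E-4\epsilon^4\hat uP_u
   +\epsilon^{2m+3}\bigl(2bY^{2m+1}+O(\epsilon)\bigr),\\
 \hat E'&=-\epsilon^4\hat u'P_u
   +\epsilon^{2m+3}\bigl(bY^{2m}Y'+O(\epsilon)\bigr),
\end{align*}
together with $x'=\epsilon^2\dot x$ and
$(\dot x)'=-\epsilon^2\nabla_xP+O(\epsilon^{2m+3})$. At $\epsilon=0$ the
function $Y^2$ is a quadratic polynomial. So Lemma \ref{lem:alpha}
applies to $Y=(s^2+2g)^{1/2}$, $x=x^0$ and a circle enclosing both zeros
of $Y$.

If the terms coming from $P^-$ are deleted, the system for
$(\hat u,\hat u',\hat E,x,\dot x)$ has no singularity, and its solution
is holomorphic in the whole disc. Restoring these terms changes $\hat u$
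and $\hat E$ by $\epsilon^{2m+3}u_1$ and $\epsilon^{2m+3}E_1$ to leading
order, where
\[
 E_1'=b_0Y^{2m}Y',\qquad
 u_1''=4E_1+2b_0Y^{2m+1}
 =\frac{4m+6}{2m+1}\,b_0Y^{2m+1}+\mbox{const}.
\]
But
\[
 \oint(s^2+2g)^{m+1/2}ds=2\pi i\binom{m+1/2}{m+1}(2g)^{m+1}\ne0,
\]
so $u_1'$ is not single-valued. This contradicts the lemma. Hence
$P^-=0$, and (ii) follows for all $q$ by analytic continuation.

Now (\ref{eq:reg}) is a holomorphic system, even at $u=0$. It preserves
the relation $8uE=\dot u^2+8g$, and under this relation it is equivalent
to (\ref{eq:N}) for $u\ne0$. At $u=0$ we have $\dot u^2=-8g\ne0$. So $u$
has a simple zero for an open set of solutions, and $y=\sqrt u$ changes
sign around it. This proves (iii).
\qed

\subsection{Isotropic poles}

The next two lemmas show that Theorem \ref{th:refl} applies to every
polar component in the cases we need.

\begin{lemma}\label{lem:torus}
Let $X=\bbC^\ell/2\pi i\bbZ^\ell$, or let $X=\bbC^\ell/(L+\tau L)$,
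where $L\subset\bbR^\ell$ is a lattice and $\tau$ is not quadratic over
$\bbQ$. Then no algebraic hypersurface of $X$ is isotropic. A hyperplane
whose image lies in such a hypersurface is parallel to a subspace that
is rational with respect to $\bbZ^\ell$ or $L$, respectively.
\end{lemma}

\proof
$X$ is a power of $\bbC^*$ or of an elliptic curve without complex
multiplication. The Lie algebras of its algebraic subgroups are
therefore rational subspaces. Taking the Zariski closure of the
hyperplane gives the second assertion.

Suppose that $n=\nabla f$ satisfies $n\cdot n=0$ on the hypersurface.
Then $n$ is tangent to it, and $2(n\cdot\nabla)n=\nabla(n\cdot n)$ is
proportional to $n$ on it. So the integral curves of $n$ in the
hypersurface are straight lines. The hypersurface thus contains the line
$q^0+\bbC n$ through a smooth point $q^0$, and also its Zariski closure.
The latter is a translate of an algebraic subgroup, whose Lie algebra
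contains $n$ and hence $\bar n$. Tangency at $q^0$ gives
$n\cdot\bar n=0$, which is impossible.
\qed

\begin{lemma}\label{lem:null}
Let $J={\rm I},{\rm II}$ or ${\rm IV}$, and let $U$ be given by
(\ref{eq:U}) with $W$ admissible. If (\ref{eq:N}) is finitely branched
with $\Pi=0$, then for generic $T$ no polar component is isotropic.
\end{lemma}

This lemma is proved in the Appendix.

\section{Classification of elliptic models}

\subsection{Mirror systems}

We consider the equation
\begin{equation}\label{eq:ell}
 (2\pi i)^2\frac{d^2q}{d\tau^2}=-\nabla U(q,\tau),
\end{equation}
where $U$ is periodic under $L+\tau L$ for a lattice
$L\subset\bbR^\ell$. Since $L$ is arbitrary, this includes particles
with unequal positive masses.

Elements of $\bbR+\tau\bbR$ and $\bbR^\ell+\tau\bbR^\ell$ are regarded
as functions of $\tau$ and written as $c=c_1+c_2\tau$. A {\it mirror} is
a hyperplane $\nu\cdot q=c$ with $\nu$ a real unit vector and
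$c\in\bbR+\tau\bbR$. A {\it mirror system} $\calM$ is a set of mirrors,
possibly empty, with constant weights $g_{\nu,c}\in\bbC^*$, such that:
\begin{enumerate}
\item The weighted set is invariant under $L+\tau L$ and has finitely
many orbits. For each mirror, $\nu\cdot L=d_\nu\bbZ$ with $d_\nu>0$.
\item The weighted set is invariant under the reflection in each of its
mirrors.
\end{enumerate}
Let $\Gamma$ be the group generated by these reflections. The normals
$\pm\nu$ form a finite root system $R$, with positive roots $R_+$,
linear reflections $s_\nu$ and Weyl group $G$. Let $C_\nu$ be the set of
all $c$ such that $\nu\cdot q=c$ is a mirror. We define
\[
 U_\calM=\sum_{\nu\in R_+}U_\nu(\nu\cdot q),\qquad
 U_\nu(x)=\sum_{c\in C_\nu/d_\nu(\bbZ+\tau\bbZ)}
 \frac{g_{\nu,c}}{d_\nu^2}\,\wp\Bigl(\frac{x-c}{d_\nu}\Bigr).
\]

\begin{theorem}\label{th:ell}
Let $U(q,\tau)$ be meromorphic for $q\in\bbC^\ell$ and $\tau$ in a disc
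of the upper half plane, and periodic under $L+\tau L$. The following
are equivalent:
\begin{enumerate}
\item[\rm(a)] Equation (\ref{eq:ell}) is finitely branched.
\item[\rm(b)] Up to a function of $\tau$, we have
$U=U_\calM(q-a-a'\tau,\tau)$ for a mirror system $\calM$ and constant
vectors $a,a'\in\bbC^\ell$.
\end{enumerate}
Moreover, every solution for $U=U_\calM$ gives an isomonodromic
deformation on a torus. It continues over the whole upper half plane
with finite values and at most algebraic branch points, and it is
single-valued modulo $\Gamma$.
\end{theorem}

Thus a bound on the number of branches over an arbitrarily small disc
already implies the global Painlev\'e property on $\bbC^\ell/\Gamma$.

\subsection{Proof that (a) implies (b)}

By Lemma \ref{lem:torus} and Theorem \ref{th:refl}, the polar set
consists of finitely many orbits of hyperplanes $\nu\cdot q=c(\tau)$.
Here $\nu$ is a real unit vector and $\nu\cdot L=d_\nu\bbZ$.

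The left hand side of Theorem \ref{th:refl}(ii) is a difference of two
functions, each periodic under a lattice of $\bbC^\ell$. By Dirichlet's
approximation theorem there are integers $j\to\infty$ such that $j\nu$
tends to zero in both quotient tori. For generic $q$ the left hand side
stays bounded at the points $q+j\nu$, whereas $y\to\infty$. Hence $c$ is
an affine function of $\tau$, so far with complex coefficients, and $U$
is invariant under the reflection.

The normals therefore form a root system. Choose one polar hyperplane
for each simple root. The simple roots are linearly independent, so a
shift $q\to q+a+a'\tau$ makes these hyperplanes pass through the origin.
This shift preserves the form of (\ref{eq:ell}). The simple reflections
generate $G$, and every root is conjugate to a simple one
\cite[Section 1.5]{Hu}. So $U$ is now $G$-invariant, and $\nu\cdot q=0$
is polar for every root $\nu$.

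If $\nu\cdot q=c$ is polar, then $U$ is invariant under translation by
$2c\nu$, and all the hyperplanes $\nu\cdot q=2jc$, $j\in\bbZ$, are
polar. They lie in finitely many orbits, so
$c\in d_\nu(\bbQ+\tau\bbQ)$. The polar hyperplanes, weighted by the
constants of Theorem \ref{th:refl}(i), thus form a mirror system
$\calM$. The periodic function $U-U_\calM$ has no polar divisor, so it
is independent of $q$.
\qed

\subsection{Lax pair}

The Lax pair below is the universal Lax pair of Bordner, Corrigan and
Sasaki \cite{BCS}, a classical form of the elliptic Dunkl operators
\cite{BFV,EM,Ch}. It is made isomonodromic by the heat equation, as in
\cite{LO,Ta-ecm}. We verify it directly for all mirror systems.

The motion orthogonal to $R$ is free. After projecting $L$, we may
assume that $R$ spans $\bbR^\ell$. After a real shift as in Section 4.2,
we may assume that $0\in C_\nu$ for all $\nu$, so that
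$G\subset\Gamma$. We enlarge $L$ to the lattice of all $b\in\bbR^\ell$
such that $b$ and $\tau b$ preserve the weighted system. Then $L$ is
$G$-invariant. This changes $U_\calM$ only by a function of $\tau$.

Let $K_\nu$ be the group of all $k$ such that translation by $k\nu$
belongs to $\Gamma$. It is a lattice, because
$2d_\nu(\bbZ+\tau\bbZ)\subset2C_\nu\subset K_\nu\subset C_\nu$. If
$\nu_1,\ldots,\nu_\ell$ are the simple roots, then
\begin{equation}\label{eq:Lambda}
 \Gamma=G\ltimes\Lambda,\qquad
 \Lambda=\sum_{\nu\in R}K_\nu\nu=\bigoplus_{j=1}^\ell K_{\nu_j}\nu_j
\end{equation}
(cf.\ \cite{Po}). Indeed, for $b\in\Lambda$ we have
$s_{\nu_j}b-b\in K_{\nu_j}\nu_j$. The direct sum is therefore
$G$-invariant, and so it contains every $K_\nu\nu$.

Recall the Kronecker function
$\phi(x,\zeta)=\theta_1'(0)\theta_1(x+\zeta)/(\theta_1(x)\theta_1(\zeta))$.
It is symmetric and odd in $(x,\zeta)$. Its poles in $x$ are simple and
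lie on $\bbZ+\tau\bbZ$, with residue $1$ at $x=0$. It satisfies
\[
 \phi(x+m+n\tau,\zeta)=e^{-2\pi in\zeta}\phi(x,\zeta),\qquad
 2\pi i\,\rd_\tau\phi=\rd_x\rd_\zeta\phi
\]
(see \cite[Section 2]{Ta-ecm}). Choose square roots
$m_{\nu,c}=\sqrt{-2g_{\nu,c}}$, using the same root for equal weights,
and put
\[
 v_\nu(x,\zeta)=\sum_{c\in C_\nu/d_\nu(\bbZ+\tau\bbZ)}
 \frac{m_{\nu,c}}{d_\nu}\,e^{-4\pi ic_2\zeta}\,
 \phi\Bigl(\frac{x-c}{d_\nu},2d_\nu\zeta\Bigr).
\]
Each term is independent of the representative $c$, and the residue at
any $x=c\in C_\nu$ is $m_{\nu,c}e^{-4\pi ic_2\zeta}$. In the rest of
this section $v_\nu'=\rd_xv_\nu$.

\begin{lemma}\label{lem:v}
The functions $v_\nu$ have the following properties, where
$h\in\bbR+\tau\bbR$.
\begin{enumerate}
\item[\rm(i)] $v_{w\nu}=v_\nu$ for $w\in G$, and
$v_\nu(-x,-\zeta)=-v_\nu(x,\zeta)$.
\item[\rm(ii)] If translation by $h$ preserves the weighted set $C_\nu$,
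then $v_\nu(x+h,\zeta)=e^{-4\pi ih_2\zeta}v_\nu(x,\zeta)$.
\item[\rm(iii)] If $2(h_1c_2-h_2c_1)\in\bbZ$ for all $c\in C_\nu$, then
$v_\nu(x,\zeta+h)=e^{-4\pi ih_2x}v_\nu(x,\zeta)$.
\item[\rm(iv)] $4\pi i\,\rd_\tau v_\nu=\rd_\zeta v_\nu'$.
\item[\rm(v)] The poles in $\zeta$ are simple and lie at points
$h\in(2d_\nu)^{-1}(\bbZ+\tau\bbZ)$. At such a point
$v_\nu'+4\pi ih_2v_\nu$ is regular.
\item[\rm(vi)] $v_\nu(x,\zeta)v_\nu(-x,\zeta)-2U_\nu(x)$ is independent
of $x$.
\end{enumerate}
\end{lemma}

\proof
Properties (i) and (ii) follow by reindexing the sum. Properties
(iii)--(v) hold term by term. In (iii), note that $c=d_\nu$ and
$c=d_\nu\tau$ give $2d_\nu h\in\bbZ+\tau\bbZ$. In (v), the residue of
each term is $e^{-4\pi ih_2x}$ times a factor independent of $x$.

By (ii), the product in (vi) is elliptic in $x$ and invariant under
$x\to2c-x$ for each $c\in C_\nu$. Its principal part at $c$ is therefore
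$-m_{\nu,c}^2(x-c)^{-2}$, which is also that of $2U_\nu$.
\qed

Let $\rho\in G$ be a product of two distinct reflections. It is a
rotation of a plane. Choose a rotation $r$ of this plane with
$r^2=\rho$. Then $s_{\tilde\nu}s_\nu=\rho$ holds exactly when $\nu$ lies
in the plane and $\tilde\nu=\pm r\nu$. In that case
$s_\nu r\nu=-r^{-1}\nu$.

\begin{lemma}\label{lem:F}
With the sum taken over all $\nu\in R_+$ in this plane such that
$r\nu\in R$, we have
\[
 F_\rho(q,z):=\sum_\nu v_\nu(\nu\cdot q,\nu\cdot z)\,
 v_{r\nu}(r\nu\cdot s_\nu q,\,r\nu\cdot z)=0.
\]
\end{lemma}

\proof
Each term is unchanged by $\nu\to-\nu$. A pole along a mirror
$\beta\cdot q=c$ can only come from $\nu=\pm\beta$ or $\nu=\pm\gamma$,
where $\beta$ lies in the plane and $\gamma=r\beta$. Both terms occur if
$\gamma\in R$, and neither occurs otherwise. Since
$r\gamma=\rho\beta=-s_\gamma\beta$, their sum is
\[
 v_\beta(\beta\cdot q,\beta\cdot z)\,
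 v_\gamma(\gamma\cdot s_\beta q,\gamma\cdot z)
 -v_\gamma(\gamma\cdot q,\gamma\cdot z)\,
 v_\beta(\beta\cdot q,s_\gamma\beta\cdot z).
\]
On the mirror we have $s_\beta q=q-2c\beta$, and translation by
$2c\beta$ preserves $\calM$. By Lemma \ref{lem:v}(ii), both products
have the residue
\[
 m_{\beta,c}\,e^{-4\pi ic_2\,s_\gamma\beta\cdot z}\,
 v_\gamma(\gamma\cdot q,\gamma\cdot z).
\]
So $F_\rho$ is entire in $q$. By Lemma \ref{lem:v}(ii) again, a
translation $b\in L+\tau L$ multiplies $F_\rho$ by
$\exp(-2\pi i\,z\cdot(b_2-\rho b_2))$. For generic $z$, Fourier
expansion with respect to $L$ shows that such an entire function is
zero.
\qed

Let $\xi_1,\ldots,\xi_\ell$ be the basis dual to the simple roots, and
let $\Xi$ be the $\bbQ$-span of the vectors $\xi_j/d_{\nu_j}$. Fix
$\xi\in\Xi\setminus\{0\}$ and put $z=z^0+u\xi$, where $z^0$ is a generic
real vector. For a solution $q(\tau)$, let $p=2\pi i\,dq/d\tau$. Define
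matrices $A,B$, indexed by $G$, whose only nonzero entries are
\begin{align*}
 A_{w,w}&=-\xi\cdot wp,\\
 A_{w,s_\nu w}&=(\xi\cdot\nu)\,v_\nu(\nu\cdot wq,\nu\cdot z),\\
 B_{w,s_\nu w}&=\tfrac12\,v_\nu'(\nu\cdot wq,\nu\cdot z).
\end{align*}

\begin{lemma}\label{lem:Lax}
The equations $\rd_u\Psi=A\Psi$ and $2\pi i\,\rd_\tau\Psi=B\Psi$ are
compatible:
\[
 2\pi i\,\rd_\tau A-\rd_uB+[A,B]=0.
\]
\end{lemma}

\proof
In the entry $(w,s_\nu w)$, the explicit $\tau$-derivative cancels
$\rd_uB$ by Lemma \ref{lem:v}(iv). The remaining term
$(\xi\cdot\nu)(\nu\cdot wp)v_\nu'$ cancels
$(A_{w,w}-A_{s_\nu w,s_\nu w})B_{w,s_\nu w}$.

In the entry $(w,w)$, Lemma \ref{lem:v}(vi) shows that the commutator
equals $-\xi\cdot\nabla U_\calM(wq)$. So this entry is the equation of
motion.

The other entries that can be nonzero are $(w,\rho w)$, with $\rho$ as
above. They equal
\[
 \frac12\sum_\nu\bigl[(\xi\cdot\nu)\,v_\nu v_{r\nu}'
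 -(\xi\cdot r\nu)\,v_\nu'v_{r\nu}\bigr],
\]
with the same arguments as in $F_\rho(wq,z)$. As in \cite{BCS}, this is
$-\frac12(r^{-1}\xi\cdot\nabla_qF_\rho)(wq,z)$. It vanishes by
Lemma \ref{lem:F}.
\qed

\subsection{End of the proof of Theorem \ref{th:ell}}

Let $q(\tau)$ be a solution that is regular on a small disc $D_0$.

\step{Step 1: A flat connection on a family of tori.}
By (\ref{eq:Lambda}), $K=\xi\cdot\Lambda$ is a lattice in
$\bbR+\tau\bbR$. Put
\[
 K^\vee=\{k\in\bbR+\tau\bbR:\ k_1b_2-k_2b_1\in\bbZ
 \mbox{ for all }b\in K\},\qquad X_\tau=\bbC/K^\vee.
\]
For $x\in\bbC$, let $\calL_x$ be the line bundle on $X_\tau$ with
multipliers $e^{-2\pi ik_2x}$, $k\in K^\vee$. It has degree zero, and it
has a nonzero section exactly when $x\in K$.

For every mirror we have $2c\,\xi\cdot\nu\in K$. Hence
Lemma \ref{lem:v}(iii) applies to $h=k\,\xi\cdot\nu$ with $k\in K^\vee$.
Writing $\Delta={\rm diag}(e^{-2\pi ik_2\,\xi\cdot wq})$, we get
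\begin{align*}
 A(u+k)&=\Delta A(u)\Delta^{-1},\\
 B(u+k)+2\pi ik_2A(u+k)
 &=\Delta B(u)\Delta^{-1}+2\pi i(\rd_\tau\Delta)\Delta^{-1}.
\end{align*}
Thus $A$ and $B$ define a flat meromorphic connection on the bundle
$\calV=\bigoplus_{w\in G}\calL_{\xi\cdot wq}$ over the family $X_\tau$,
$\tau\in D_0$. This is the isomonodromic deformation.

The poles lie on finitely many sections $u=u_1+u_2\tau$, with real
constants $u_1,u_2$. These sections stay disjoint over the whole upper
half plane. By Lemma \ref{lem:v}(v), $B+2\pi iu_2A$ is regular along
such a section. In other words, the $\tau$-equation is regular in the
coordinates $(\tilde u,\tau)$, where $\tilde u=u-u_1-u_2\tau$. Solving
it gives a holomorphic frame in which, by flatness, the connection form
is $A_0(\tilde u)\,d\tilde u$ and does not depend on $\tau$.

\step{Step 2: Continuation.}
We follow Malgrange's construction \cite{Ma}. The family of punctured
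tori is topologically a product over the upper half plane. So the local
system of flat sections extends to the whole family. In a punctured
tubular neighbourhood of each section, its identification with the local
system of $A_0(\tilde u)\,d\tilde u$ extends as well. Gluing in these
models extends $\calV$ to a holomorphic vector bundle on the whole
family of compact tori.

By Grauert's semicontinuity theorem \cite[Chapter 10]{GR}, the set
\[
 \{(x,\tau):\ H^0(X_\tau,\calV\otimes\calL_{-x})\ne0\}
\]
is closed and analytic. It is $K$-periodic, so it descends to the family
of curves $\bbC/K$, which is proper over the upper half plane. Over
$D_0$ it is the union of the graphs of the functions
$\xi\cdot wq(\tau)$. Its components that are not contained in a fibre
therefore form a finite branched covering of the upper half plane.

It follows that $\xi\cdot q$ continues along every path, with finite
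values and at most algebraic branch points. Taking
$\xi=\xi_1,\ldots,\xi_\ell$ gives the same for $q$. Moreover, the
continuation $\tilde q$ along a loop based in $D_0$ satisfies
\begin{equation}\label{eq:mon}
 \xi\cdot\tilde q=\xi\cdot wq+b\quad
 \mbox{for some }w\in G,\ b\in\xi\cdot\Lambda.
\end{equation}

\step{Step 3: The monodromy lies in $\Gamma$.}
Fix a loop along which $q$ is regular. Nearby solutions are also regular
along it, and $\tilde q$ depends holomorphically on the initial data.
For each $\xi$ there are only countably many relations (\ref{eq:mon}).
By Baire's theorem one of them holds for all nearby solutions.

Taking $\xi=\xi_j$ and using (\ref{eq:Lambda}), we get
$\tilde q=Mq+b$ with a constant matrix $M$ and $b\in\Lambda$. The
initial position varies freely, so (\ref{eq:mon}) gives
$M^{\rm t}\xi\in G\xi$ for all $\xi\in\Xi$. A vector space over $\bbQ$
is not a finite union of proper subspaces. Hence $M\in G$ and
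$\tilde q\in\Gamma q$.

Finally, $\Gamma$ contains $L'+\tau L'$ with finite index, where
$L'=\bigoplus_j2d_{\nu_j}\bbZ\,\nu_j$. If $R$ does not span the original
space, we add any lattice of $R^\perp$ to $L'$. This proves (a).
\qed

\subsection{Further multi-component $\PVI$ equations}

Take $L=\bbZ^\ell$. Then $d_\nu\nu\in\bbQ^\ell$, so a subgroup of finite
index in $\Lambda$ lies in $L+\tau L$. Theorem \ref{th:ell} therefore
settles the question for every rational coupling of sixth Painlev\'e
equations: the solutions $\lambda(t)$ of (\ref{eq:H}) have a bounded
number of branches if and only if (\ref{eq:U}) satisfies (b).

Here are two examples outside Takasaki's family. Put
\[
 \kappa(\lambda,\tilde\lambda)=\frac1{t(t-1)}\left[
 \frac{\lambda(\lambda-1)(\lambda-t)
 +\tilde\lambda(\tilde\lambda-1)(\tilde\lambda-t)}
 {(\lambda-\tilde\lambda)^2}-\lambda-\tilde\lambda\right].
\]
By the addition formula for $\wp$ and Manin's formula
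$dt/dT=2t(t-1)(e_2-e_1)$, this coupling corresponds to $w_{\rm VI}$, up
to a function of $t$.
\begin{itemize}
\item Let $\ell=2$, and let both components have the same parameters,
with $\alpha_0=\alpha_1$ and $\alpha_2=\alpha_3$. Take
\begin{equation}\label{eq:B2}
 W=g\,\kappa(\lambda_1,\lambda_2)+g'\kappa(\lambda_1,t/\lambda_2).
\end{equation}
The map $\lambda\to t/\lambda$ is the shift $q\to q+\omega_1$, so the
second term adds the mirrors $q_1\pm q_2\equiv\omega_1$. The reflections
in them preserve the weights. This gives a four-parameter family. Its
autonomous version is the special integrable potential of type $B_2$
\cite{OOS,Os}.
\item Let $\ell=4$ and
\[
 U=g\sum_{j<k}w_{\rm VI}(q_j,q_k)
 +g'\Bigl(\sum_j\wp(2q_j)+\sum_\pm\wp(q_1\pm q_2\pm q_3\pm q_4)\Bigr).
\]
This is a mirror system of type $F_4$. The potential is even and
elliptic in each $q_j$, hence rational in $\lambda$. It describes four
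copies of $\PVI$ with a four-body coupling.
\end{itemize}
More generally, $\sum_\alpha g_\alpha\wp(\alpha\cdot q)$ satisfies (b)
for any crystallographic root system with Weyl invariant constants
$g_\alpha$. So the Painlev\'e property holds also for $E_6$, $E_7$,
$E_8$ and $G_2$.

\section{Converse for all six equations}

In the two examples, the single-valued quantities are the invariants of
a group that does more than permute the $\lambda_j$. If the symmetric
polynomials themselves are required to be single-valued, only Takasaki's
systems remain.

\begin{theorem}\label{th:six}
Let $J$ be any of ${\rm I},\ldots,{\rm VI}$, let $\ell\ge1$, and let $W$
be admissible. The following are equivalent:
\begin{enumerate}
\item[\rm(a)] For the general solution of (\ref{eq:H}), the symmetric
polynomials of $\lambda_1,\ldots,\lambda_\ell$ are meromorphic in the
$t$-disc.
\item[\rm(b)] There are a partition of $\{1,\ldots,\ell\}$ into blocks
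$I$ and constants $g_I$ such that, up to a function of $t$, the
potential (\ref{eq:U}) equals
\[
 \sum_I\Bigl(\sum_{j\in I}V_J^I(q_j)
 +g_I\sum_{j,k\in I,\ j<k}w_J(q_j,q_k)\Bigr).
\]
Here $V_J^I$ is $V_J$ with constant parameters depending only on $I$.
\end{enumerate}
In particular, if the system does not split into independent groups of
components, then (a) holds exactly for Takasaki's multi-component
equations.
\end{theorem}

\proof
Assume (b). Each block is one of Takasaki's systems. For these, the
symmetric polynomials of the components are meromorphic away from the
fixed singularities, by \cite[Theorem 1.1 and the discussion after
it]{BCR}. For $J={\rm VI}$ this also follows from Theorem \ref{th:ell}.

Assume (a). The system is finitely branched. By Lemmas \ref{lem:torus}
and \ref{lem:null}, Theorem \ref{th:refl} applies to every polar
component. By its part (iii) and by (a), the reflection $\sigma$
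preserves the unordered set $\{\lambda_1,\ldots,\lambda_\ell\}$ on an
open set of points $(q,T)$. So $\sigma$ belongs to the group generated
by the permutations, the periods and, for
$J={\rm IV},{\rm V},{\rm VI}$, the sign changes of the $q_j$. Modulo
periods, the reflecting hyperplanes of this group are
\[
 q_j\equiv q_k,\qquad q_j\equiv-q_k,\qquad 2q_j\equiv0.
\]
The last two types occur only for $J={\rm IV},{\rm V},{\rm VI}$. In all
cases $d^2c/dT^2=0$, so $U$ is invariant under $\sigma$.

Write $j\sim k$ if $j=k$ or if $q_j=q_k$ is polar. In the latter case
$U$ is invariant under the transposition $(jk)$. Hence $\sim$ is an
equivalence relation, and the coefficient of the double pole is the same
for all pairs in one class $I$. As a function of $\lambda$, the
potential is also invariant under the periods and the relevant sign
changes. So subtracting $\sum_Ig_I\sum_{j<k}w_J(q_j,q_k)$, with suitable
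constants $g_I$, removes all poles of the first two types.

The poles of the third type are pure double poles with constant
coefficients. They are matched by changing, in each $V_J(q_j)$, the
parameters $\alpha_n$ for $J={\rm VI}$, the parameters $\alpha,\beta$
for $J={\rm V}$, and the parameter $\beta$ for $J={\rm IV}$. Subtract
these modified one-body potentials as well. The remainder is rational in
$\lambda$ and has no poles outside the divisors $\lambda_j\in S_J$. It
has none on these divisors either, because $W$, the $w_J$ and the
modified terms have none. It is therefore a function of $t$ only.
Finally, invariance under the transpositions shows that the one-body
parameters agree within each block.
\qed

\remark
For $J\ne{\rm VI}$ some condition at $S_J$ is necessary. Without it, $W$
could cancel the one-body potentials and leave free motion.

\section{Concluding remarks}

The Calogero form of the multi-component Painlev\'e equations is forced
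by the branching of their solutions. Finite branching makes every
non-isotropic pole an inverse square singularity on a reflecting
hyperplane. In the elliptic case this condition is also sufficient.

In the degenerate cases we have kept the behaviour at infinity fixed. A
classification without this restriction would have to include all
polynomial potentials, such as the H\'enon-Heiles systems \cite{CMV},
and is not attempted here. We have not treated couplings that depend on
the momenta. It would also be useful to find the place of
(\ref{eq:B2}) among the four-dimensional isomonodromic systems on the
Riemann sphere.

\appendix
\section{Proof of Lemma \ref{lem:null}}

We first record a consequence of Lemma \ref{lem:alpha}. Suppose that the
loop is a small circle and that $F=F_0+\epsilon^aF_1$ with $a\ge1$,
where $F_0$ is holomorphic near the limit solution over the whole disc.
Suppose also that $F_0$ and $F_1$ are Hamiltonian at $\epsilon=0$, and
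that the Hamiltonian $\Phi$ of $F_1$ is a meromorphic function of the
positions. By variation of constants, the coefficient of $\epsilon^a$ in
$M_\epsilon$ is the Hamiltonian vector field of $\oint\Phi\,ds$. Hence:
\begin{itemize}
\item[(R1)] The residue of $\Phi\,ds$ along a limit solution crossing a
pole transversally is locally independent of the solution.
\end{itemize}
Let $\Phi=by^{-k}$ with $b\ne0$ near a smooth hypersurface $y=0$, and
let $y=y_1s+y_2s^2+\cdots$ along the solution. As $y_1\to0$, the residue
is $\binom{-k}{k-1}b\,y_2^{k-1}y_1^{1-2k}+O(y_1^{2-2k})$. So (R1)
implies:
\begin{itemize}
\item[(R2)] We have $k\ge2$, and $y''=0$ whenever $y=y'=0$.
\end{itemize}

Write $U=\sum_jV_j(q_j)+\tilde W$, where $V_j$ is the polynomial part of
the $j$-th one-body potential. Its degree $d$ is $3$, $4$ or $6$, and
its leading coefficient is a constant independent of $j$. The function
$\tilde W$ has no pole along $q_j=\infty$.

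\step{Step 1: Partial fractions.}
Put $T=T_0+\epsilon s$. The limit solutions are straight lines, and
$\Phi=U(\cdot,T_0)$. By (R2), every polar component has vanishing second
fundamental form, so it is a hyperplane. Take affine coordinates $(y,x)$
in which it is $y=0$, and let $\sum_{m\ge1}A_m(x)y^{-m}$ be the
principal part. The residue along $y=y_1s$, $x=x^0+vs$ is
\[
 \sum_m\frac{(v\cdot\rd_x)^{m-1}A_m(x^0)}{(m-1)!\,y_1^m}.
\]
By (R1) each term vanishes. So $A_m$ is a polynomial of degree at most
$m-2$. The principal part thus has total degree at most $-2$ and no
other poles.

Collecting parallel hyperplanes, we get $\tilde W=P+\sum_nW_n$. Here $P$
is a polynomial, and $W_n$ is the sum of the principal parts with normal
direction $n$. We shrink $D$ so that these data are holomorphic in $T$
and all degrees and orders are constant.

If $n_j\ne0$, then $W_n\to0$ as $q_j\to\infty$. So
$P+\sum_{n_j=0}W_n$ is a bounded polynomial in $q_j$, and its
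$q_j$-derivative vanishes. The functions $W_n$ have negative degree and
no common polar components. Hence each of these terms is separately
independent of $q_j$. Thus $P$ depends only on $T$, and $W_n$ involves
only those $q_j$ with $n_j\ne0$.

\step{Step 2: Reduction to $J={\rm IV}$.}
Suppose that $W_n\ne0$ and that $n\cdot n=0$ identically in $T$. Put
$q=\rho Q$ and $T=T_0+\rho^{1-d/2}s$, with $\rho=\epsilon^{-2}$. The
limit system is $Q_j''=CQ_j^{d-1}$ with $C\ne0$. Near a generic point of
$n\cdot Q=0$, all terms other than $W_n$ are regular and belong to
$F_0$. The function $\Phi$ is the top homogeneous part of $W_n$. It has
negative degree, so it has a pole on $n\cdot Q=0$.

By (R2), $\sum n_jQ_j$ divides $\sum n_jQ_j^{d-1}$. The latter is
irreducible if three or more of the $n_j$ are nonzero. So, after
renumbering, $n$ is proportional to $(1,i,0,\ldots,0)$. Divisibility
then requires $(-i)^{d-1}+i=0$, which leaves only $d=6$.

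\step{Step 3: The case $J={\rm IV}$.}
Put $x=q_1-iq_2$ and $y=q_1+iq_2$, so that $\ddot x=-2\rd_yU$ and
$\ddot y=-2\rd_xU$. By Step 1, $W_n$ depends only on $(x,y,T)$ and is a
polynomial in $x$. We have
\[
 V_1(q_1)+V_2(q_2)=C_1x^5y+C_2Tx^4+\cdots,\qquad C_1C_2\ne0.
\]
The omitted terms are multiples of $x^3y^3$, $xy^5$, $x^2y^2$, $y^4$ and
quadratic monomials. For rational $\theta\in[-1,1)$ and $T_0\ne0$, put
\[
 x=\rho X,\quad y=\rho^\theta Y,\quad q_j=\rho Q_j\ \ (j\ge3),\quad
 T=T_0+\rho^{-2}s,
\]
where $\rho$ is a suitable negative power of $\epsilon$. In the
equations for $(X,Y)$ the potential is $\rho^{-5-\theta}U$. The terms
with other normal directions are again regular and small near a generic
point. If $W_n=o(\rho^{5+\theta})$, then $(X,Y)$ decouples in the limit
and satisfies
\begin{equation}\label{eq:XY}
 X''=-2C_1X^5,\qquad Y''=-10C_1X^4Y.
\end{equation}
For $\theta=-1$ the second equation has the extra term $-8C_2T_0X^3$.

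We claim that if $j\ge0$, $m\ge2$, and $X^jY^{-m}ds$ has zero residue at
the zeros of $Y$ for all solutions of (\ref{eq:XY}), then $(j,m)=(0,2)$.
Indeed, $Y=X'\eta$ is a solution for any primitive $\eta$ of $ds/X'^2$.
The residue is a nonzero multiple of $(d/d\eta)^{m-1}(X^jX'^{\,2-m})$.
So $X^jX'^{\,2-m}$ is a polynomial in $\eta$. After a constant rescaling
we may take $X'^2=1+X^6$, and then
\[
 3\eta=\frac X{X'}+2\int\frac{dX}{\sqrt{1+X^6}}.
\]
The integral is of the first kind, hence transcendental over $\bbC(X)$.
So the polynomial is constant, which proves the claim.

Solutions of (\ref{eq:XY}) can be rescaled in $Y$. Therefore, if $\Phi$
is a sum of such monomials with distinct $m$, then (R1) forces each
residue to vanish separately. Only $Y^{-2}$ can occur in $\Phi$.

Expand $W_n$ at $y=\infty$ in monomials $x^jy^{-m}$. They all have
$m\ge j+2$. For $0<\theta\le1$, let $e(\theta)$ be the largest value of
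$j-\theta m$ that occurs. This function is continuous, and $e(1)\le-2$.
For rational $\theta\in(0,1)$ with $e(\theta)<5$, the term $W_n$ is a
small perturbation, and the last paragraph gives $e(\theta)=-2\theta$.
By continuity this holds on all of $(0,1)$. Letting $\theta\to0$ shows
that $W_n$ does not depend on $x$.

We can now take $\theta=0$, with $\Phi=W_n(Y,T_0)$. By (R2) and
(\ref{eq:XY}), its only pole is $Y=0$. The claim then gives
$W_n=a(T)y^{-2}$. Finally take $\theta=-1$. Then
$W_n=O(\rho^2)=o(\rho^4)$, so (R2) applies. But at $Y=0$ we have
$Y''=-8C_2T_0X^3\ne0$, a contradiction.
\qed

\end{document}
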